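# Global solutions, self-similar asymptotics and nonclassical symmetries of the perturbed Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $u_t-3(uu_x)_x+3\alpha u^2u_x+u_{xxx}=0$, which is integrable only at $\alpha=1$, is studied on the line. Global existence and convergence to a self-similar wave are proved in two regimes: for small pulses at every real $\alpha$, and for nonnegative pulses of any amplitude when $\alpha$ is close enough to $1$. The limiting wave depends only on $\alpha$ and the mass of the pulse. Its oscillating tail acquires a logarithmic phase shift proportional to $\alpha-1$. Solutions are shown to be stable under variation of $\alpha$ about $1$, uniformly in time. All nonclassical symmetries $\partial_x+\eta\partial_u$ with $\eta$ rational in $u$ are classified as well.

## 1. Introduction

Higher order corrections usually destroy the integrability of an asymptotic model, and its dynamics must then be found without explicit formulas. An example is the corrected Burgers equation of gas dynamics, acoustics and bubbly liquids [1–3]. Kudryashov and Sinelshchikov [1] reduced it to the perturbed Korteweg–de Vries equation

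$$u_t-3(uu_x)_x+3\alpha u^2u_x+u_{xxx}=0, \tag{1}$$

where $\alpha$ is their parameter $\bar\alpha$.

They showed that Eq. (1) passes the Painlevé test only at $\alpha=1$, where it is the linearizable Sharma–Tasso–Olver equation [4]. They found its Lie symmetries, several nonclassical symmetries and the corresponding exact solutions. Their computations suggested that solutions are stable under variation of $\alpha$ about $1$, and that different pulses evolve into the same front with an oscillating tail. These two observations were not proved, nor was the list of symmetries shown to be complete.

The rigorous theory for the nonlinearity $uu_{xx}$ is, as far as we know, local in time. It includes well-posedness in weighted spaces [5] and, by a gauge transformation, in Sobolev spaces with bounded primitives [6]. Recent work on second-derivative nonlinearities treats cubic or higher powers; see [7] and the references there.

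Self-similar asymptotics are known for small solutions of the modified Korteweg–de Vries equation and its short-range perturbations [8–11]. Those theorems do not cover Eq. (1), whose quadratic term is as strong as the cubic one under scaling and loses a derivative.

The aim of this work is to prove both observations of [1] for pulses on the line. Our main result, Theorem 2, gives global existence, stability in $\alpha$ and the large-time asymptotics under a single condition on $\alpha$ and the data. This condition allows large amplitudes. To our knowledge it is the first such result for Eq. (1) with $\alpha\ne1$. Theorem 1 completes the list of nonclassical symmetries in the class of rational coefficients.

The use of the scaling generator in energy estimates is due to Hayashi and Naumkin [8]. Testing along rays is due to Ifrim and Tataru [12], and we follow the bootstrap scheme of Harrop-Griffiths [9]. We combine these ideas with a pointwise estimate for the inhomogeneous Airy equation. It controls the primitive of $u$, and this is what admits large data.

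In Sec. 2 we transform Eq. (1) to a cubic form. Symmetries are treated in Sec. 3 and the self-similar reduction in Sec. 4. The main theorem is proved in Sec. 5, and its limitations are discussed in Sec. 6.

## 2. Transformation to a cubic form and local solvability

We write $\varepsilon=\alpha-1$, $s=3t$ and $\langle y\rangle=(1+y^2)^{1/2}$. The symbol $\|\cdot\|$ is the $L^2$ norm in $x$, and $C$ denotes absolute constants. The initial function $u_0$ is real and belongs to the Schwartz class $\mathcal S$. The mass $M=\int u\,dx$ is conserved.

Introduce the Cole–Hopf variables

$$\psi=\exp\int_x^\infty u\,dx',\qquad w=\psi_x,\qquad u=-w/\psi ,$$

with initial values $\psi_0$, $w_0$. Since $\psi_{xxx}/\psi=-u_{xx}+3uu_x-u^3$, Eq. (1) is equivalent to

$$3\psi_s+\psi_{xxx}+\varepsilon G=0,\qquad G=\frac{w^3}{\psi^2},\qquad \psi(+\infty)=1,\quad\psi(-\infty)=e^M. \tag{2}$$

The linearization of Eq. (2) is

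$$\mathcal Lz=3z_s+z_{xxx}+\varepsilon(3u^2z_x+2u^3z).$$

Multiplying by $z$ and integrating by parts, we obtain

$$3\frac{d}{ds}\|z\|\le|\varepsilon|\,\|3uu_x-2u^3\|_\infty\|z\|+\|\mathcal Lz\|,\qquad 3uu_x-2u^3=\frac{3ww_x}{\psi^2}+u^3. \tag{3}$$

**Lemma 1.** *There is a unique maximal solution $u\in C^\infty([0,s^*);\mathcal S)$. If $s^*<\infty$, then $\|w\|_{H^2}+\|1/\psi\|_\infty$ is unbounded on $[0,s^*)$.*

*Proof.* This is the classical energy method [13], applied to $z=\psi-\psi_0$. In the $H^n$ energy identity, the only term with $n+1$ derivatives is a multiple of $\int u^2\partial_x^nz\,\partial_x^{n+1}z\,dx$, and it is integrated by parts. Moser's inequalities then give

$$\frac{d}{ds}\|z\|_{H^n}^2\le C_n(1+\|z\|^2_{H^n}),\qquad n\ge3,$$

where $C_n$ depends on $\psi_0$, $\varepsilon$, $\|z\|_{H^3}$ and $\|1/\psi\|_\infty$. Parabolic regularization gives existence, and the $L^2$ estimate for a difference gives uniqueness. The continuation criterion follows because $\|z\|\le\int\|\psi_s\|\,ds$.

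Finally, $w$ solves the linear equation $\mathcal Lw=0$, whose coefficients are bounded with all derivatives. Polynomial weights therefore propagate, by induction on the power of the weight. ∎

## 3. Symmetry analysis

### 3.1 Classical symmetries

The three Lie symmetries found in [1] act on $\psi$ as the two translations and the scaling $\psi(\lambda x,\lambda^3s)$. Differentiation along them gives

$$\mathcal Lw=\mathcal L\psi_s=\mathcal L\Lambda=0,\qquad \Lambda=xw+3s\psi_s=xw-sw_{xx}-\varepsilon sG. \tag{4}$$

These identities supply the energy estimates of Sec. 5.

### 3.2 Nonclassical symmetries

The operator $\mathcal D=\partial_x+\eta(x,t,u)\partial_u$ is a nonclassical symmetry if $u_x=\eta$ is compatible with Eq. (1). This means that

$$\eta_t+\mathcal DE-\eta_uE=0,\qquad E=\mathcal D^2\eta-3u\mathcal D\eta-3\eta^2+3\alpha u^2\eta. \tag{5}$$

Solving Eq. (5) in general is equivalent to solving Eq. (1) [14], so a class of functions $\eta$ has to be fixed. We work near a generic point and put $X=x-x_0$.

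**Theorem 1.** *Let $\eta\not\equiv0$ be rational in $u$, with coefficients analytic in $x,t$. Then Eq. (5) holds exactly in the following cases, where $x_0$ and $c_j$ are constants.*

*(a) $\alpha$ is arbitrary, $2k^2-3k+\alpha=0$, and $\eta=ku^2+\dfrac{c_1x+c_2}{c_3-(9-6k)c_1t}$.*

*(b) $\alpha=\frac{18}{25}$ and $\eta=\dfrac{u}{2X}+\dfrac{5}{4X^2}$.*

*(c) $\alpha=0$, and $\eta=\dfrac{2u}{X}$ or $\eta=\dfrac{2u}{X}+\dfrac{2}{X^2}$.*

*(d) $\alpha=1$ and $\eta=u^2+\eta_1u+\eta_0$. Here $\eta_0,\eta_1$ are determined by $\varphi_{j,xx}=\eta_1\varphi_{j,x}-\eta_0\varphi_j$, where $\varphi_1,\varphi_2$ solve $\varphi_t+\varphi_{xxx}=0$ and have nonzero Wronskian.*

*Proof.* The terms of Eq. (5) without $x$ or $t$ derivatives are

$$\eta^2\left[\tfrac12(\eta^2)_{uuu}-3u\eta_{uu}-6\eta_u+6\alpha u\right].$$

If $\eta$ has a pole of order $n$ in $u$, then $\eta^2(\eta^2)_{uuu}$ has a pole of order $4n+3$, higher than any other term of Eq. (5). If $\eta$ is a polynomial of degree $n\ge3$, the same term alone has degree $4n-3$. Hence $\eta=ku^2+\eta_1u+\eta_0$. The coefficient of $u^5$ is $6k^2(2k^2-3k+\alpha)$.

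*Quadratic case.* Let $k\neq0$, so that $k$ is a constant root of $2k^2-3k+\alpha=0$. Put $q=u_x-ku^2$. Equation (1) reads $u_t+(q_x-(3-2k)uq)_x=0$, and applying $\partial_x-2ku$ gives

$$q_t+q_{xxx}-3uq_{xx}-(9-6k)qq_x=0. \tag{6}$$

Equation (5) is Eq. (6) with $q=\eta_1u+\eta_0$ and the derivatives of $u$ eliminated. Its $u^4$ coefficient is $3\eta_1k(k-\alpha)=6\eta_1k^2(k-1)$.

If $\eta_1=0$, then $\eta_{0,xx}=0$ and $\eta_{0,t}=(9-6k)\eta_0\eta_{0,x}$, which is (a).

Otherwise $k=\alpha=1$. The substitution $u=-\varphi_x/\varphi$ then turns Eq. (1) and $u_x=\eta$ into the two linear equations in (d). Two distinct invariant solutions provide $\varphi_1,\varphi_2$. Conversely, $\varphi_1+c\varphi_2$ gives a one-parameter family of invariant solutions.

*Case $\eta=\eta_0(x,t)$.* The $u^2$ and $u$ coefficients of Eq. (5) give $\alpha\eta_{0,x}=0$ and $\eta_{0,xx}=2\alpha\eta_0^2$. Since $\eta\not\equiv0$, we have $\alpha=0$, and Eq. (6) gives (a) with $k=0$.

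*Linear case, $\eta_1\ne0$.* Now $u=h(t)f(x,t)+g(x,t)$ with $f_x\ne0$. Write $\equiv$ for equality up to a term $c(t)f$. Equation (1) reduces to an ordinary differential equation for $h$ exactly when the coefficients of $h^3,h^2,h,1$ satisfy

$$\alpha(f^3)_x\equiv0,\qquad 3\alpha(f^2g)_x-\tfrac32(f^2)_{xx}\equiv0, \tag{7}$$

$$f_t+f_{xxx}-3(fg)_{xx}+3\alpha(fg^2)_x\equiv0, \tag{8}$$

$$g_t+g_{xxx}-\tfrac32(g^2)_{xx}+\alpha(g^3)_x\equiv0. \tag{9}$$

We may rescale $f$ by a function of $t$ and add $c(t)f$ to $g$. For the moment $x_0$ may depend on $t$.

Let $\alpha\ne0$. Then (7) gives $f=X^{1/2}$ and $g=p(t)/X$. Equation (8) gives $x_0'=0$ and $12\alpha p^2+6p=1$, and Eq. (9) gives $\alpha p^2+3p+2=0$. Thus $p=-5/6$ and $\alpha=18/25$, which is (b).

Let $\alpha=0$. Then (7) integrates to $(ff_x)^2=\lambda(t)f^3+d(t)$.

Suppose that $d\ne0$. Invert $x=\int f(d+\lambda f^3)^{-1/2}df$ and continue analytically to $f=0$. There $f$ is a convergent series in $X^{1/2}$ with leading term $f_1(t)X^{1/2}$, $f_1\ne0$. Equation (8) continues $g$ and gives $3fg=f_x+O(1)$, so $g=1/(6X)+O(X^{-1/2})$. The $X^{-4}$ coefficient in Eq. (9) is then $-5/4$, a contradiction.

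Hence $d=0$ and $f=X^2$. Equation (8) gives $g=-x_0'X/9+p_1/X+p_2/X^2$. The coefficients of $X^{-6}$, $X^0$ and $X^{-4}$ in Eq. (9) give $p_2=0$, $x_0'=0$ and $p_1(2+3p_1)=0$. This is (c).

In cases (b) and (c), all of Eqs. (7)–(9) are satisfied. ∎

Cases (a) and (b), and case (d) with $\eta_0=0$, appear in [1]. Case (d) is the analogue of the known description for the Burgers equation [15]. The operators (c) are absent from [1]. The second of them gives the solution

$$u=-\frac{X^2}{18(t-t_0)}-\frac{2}{3X},\qquad\alpha=0.$$

## 4. The self-similar reduction

Put $y=xs^{-1/3}$, $\psi=P(y)$ and $u=s^{-1/3}U(y)$, so that $U=-P'/P$. Equation (2) becomes

$$P'''-yP'+\varepsilon\frac{P'^3}{P^2}=0,\qquad\text{that is,}\qquad U''-3UU'+\alpha U^3=yU. \tag{10}$$

This is the reduction of [1] with zero integration constant. We need estimates for its approximate solutions.

Let $\mathcal A=\mathrm{Ai}+i\,\mathrm{Bi}$, so that $\operatorname{Im}(\mathcal A'\bar{\mathcal A})=1/\pi$. As $y\to-\infty$ [16],

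$$\mathcal A=\pi^{-1/2}|y|^{-1/4}\big(e^{-i\omega}+O(|y|^{-3/2})\big),\qquad \mathcal A'=i\pi^{-1/2}|y|^{1/4}\big(e^{-i\omega}+O(|y|^{-3/2})\big), \tag{11}$$

where $\omega=\frac23|y|^{3/2}-\frac\pi4$.

The Scorer functions satisfy [16]

$$\mathrm{Gi}''-y\,\mathrm{Gi}=-1/\pi,\qquad \mathrm{Hi}''-y\,\mathrm{Hi}=1/\pi,\qquad \mathrm{Gi}+\mathrm{Hi}=\mathrm{Bi}.$$

The functions $\mathrm{Gi},\mathrm{Gi}'$ are $O(\langle y\rangle^{-1})$ for $y\ge0$, and $\mathrm{Hi},\mathrm{Hi}'$ are $O(\langle y\rangle^{-1})$ for $y\le0$.

We use the norm

$$\|F\|_*=\sup_{r\ge1}r^{-1/2}\int_{-r}^r|F|\,dy.$$

It satisfies $\|F\|_*\le\sqrt2\|F\|_{L^2}$ and $\|\langle y\rangle^{-1/2}\|_*\le4$.

**Lemma 2.** *Let $Z$ be real and smooth, with finite limits at $\pm\infty$. Let $V=Z'$ satisfy $|V|+|V'|=O(\langle y\rangle^{1/4})$. Put*

$$F=yV-V'',\qquad a=\pi(V\mathcal A'-V'\mathcal A),\qquad R=|Z(+\infty)-Z(-\infty)|+\|F\|_*.$$

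*Then*

$$V=\operatorname{Im}(a\bar{\mathcal A}),\qquad V'=\operatorname{Im}(a\bar{\mathcal A}'),\qquad a'=\pi F\mathcal A, \tag{12}$$

*and the following estimates hold.*

*(a) $|a|\le CR\langle y\rangle^{1/4}$ for $y\le0$.*

*(b) $|V|\le CR$ on $\mathbb R$, and $|Z-Z(\pm\infty)|\le CR\langle y\rangle^{-1/2}$ for $\pm y\ge0$.*

*(c) $\langle y\rangle^{1/2}|V|+|V'|\le C(R+\|F\|_{L^2})$ for $y\ge0$.*

*Proof.* The identities (12) follow from the Wronskian and the Airy equation. Two integrations by parts give

$$\begin{aligned}Z(+\infty)-Z(y)&=\pi\int_y^\infty F\,\mathrm{Gi}+\pi(V\mathrm{Gi}'-V'\mathrm{Gi}),\\ Z(y)-Z(-\infty)&=-\pi\int_{-\infty}^yF\,\mathrm{Hi}+\pi(V\mathrm{Hi}'-V'\mathrm{Hi}).\end{aligned} \tag{13}$$

By dyadic summation, the integrals are $O(\|F\|_*\langle y\rangle^{-1/2})$ for $y\ge0$ and $y\le0$ respectively. Adding the two identities at $y=0$ gives $|\operatorname{Im}a(0)|\le CR$.

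Since $\operatorname{Re}a\to0$ at $+\infty$, we have $\operatorname{Re}a=-\pi\int_y^\infty F\,\mathrm{Ai}$. Thus $|a(0)|\le CR$, and integration of $a'=\pi F\mathcal A$ proves (a). By (11) and (12), $|V|+\langle y\rangle^{-1/2}|V'|\le CR$ for $y\le0$.

For $y\ge0$ we have

$$V=\mathrm{Ai}(y)\Big(\operatorname{Im}a(0)+\pi\int_0^yF\,\mathrm{Bi}\Big)+\pi\,\mathrm{Bi}(y)\int_y^\infty F\,\mathrm{Ai}.$$

The same formula with $\mathrm{Ai}'(y),\mathrm{Bi}'(y)$ as the outer factors gives $V'$. Use the standard bounds $\mathrm{Ai},\mathrm{Bi}=O(\langle y\rangle^{-1/4}e^{\mp\frac23y^{3/2}})$, with an extra factor $\langle y\rangle^{1/2}$ for the derivatives. They yield

$$\langle y\rangle^{1/2}|V|+|V'|\le CR+C\int_0^\infty e^{-|y-y'|/2}|F(y')|\,dy'.$$

The last integral is at most $C\|F\|_{L^2}$, which proves (c). It is also at most $C\langle y\rangle^{1/2}\|F\|_*$. Hence $|V|+\langle y\rangle^{-1/2}|V'|\le CR$ on the whole line, and (13) completes the proof of (b). ∎

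**Lemma 3.** *There is an absolute constant $c>0$ with the following property. Let $\Psi_1,\Psi_2$ be smooth and positive, with the same finite limits at $\pm\infty$. Suppose that $\Psi_j'$ is bounded, that $\Psi_j''=O(\langle y\rangle^{1/4})$, and that $U_j=-\Psi_j'/\Psi_j$ satisfies*

$$|\varepsilon|(U_j^2+|U_j|^3)\le c\langle y\rangle^{-1/2}.$$

*Put $\Lambda_j=y\Psi_j'-\Psi_j'''-\varepsilon\Psi_j'^3/\Psi_j^2$. Then*

$$\|\Psi_1-\Psi_2\|_\infty+\|\Psi_1'-\Psi_2'\|_\infty\le C\|\Lambda_1-\Lambda_2\|_{L^2}.$$

*Proof.* Let $Z=\Psi_1-\Psi_2$ and $D=\|Z\|_\infty+\|Z'\|_\infty$. The gradient of $w^3/\psi^2$ with respect to $(\psi,w)$ is $(2u^3,3u^2)$. On the segment joining $(\Psi_1,\Psi_1')$ to $(\Psi_2,\Psi_2')$, the ratio $u=-w/\psi$ lies between $U_1$ and $U_2$. Therefore

$$|yZ'-Z'''|\le|\Lambda_1-\Lambda_2|+3cD\langle y\rangle^{-1/2}.$$

Lemma 2(b) gives $D\le C\|\Lambda_1-\Lambda_2\|_{L^2}+CcD$. Take $c$ so small that $Cc\le1/2$. ∎

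In particular, Eq. (10) has at most one solution of this class with given limits at $\pm\infty$.

## 5. Stability and large-time behavior

### 5.1 The main theorem

Let $\varphi$ be the solution of Eq. (2) at $\varepsilon=0$ with initial value $\psi_0$:

$$\varphi(x,s)=1-\int I\big((x-x')s^{-1/3}\big)w_0(x')\,dx',\qquad I(y)=\int_y^\infty\mathrm{Ai}. \tag{14}$$

Define

$$m=\inf_{x\in\mathbb R,\ s\ge0}\varphi,\qquad N=\|w_0\|_{H^2}+\|x^2w_0\|,\qquad b=\frac Nm,\qquad\delta=|\alpha-1|\,b^2(1+b)^2.$$

If $m>0$, then $u^{(1)}=-\varphi_x/\varphi$ is the solution of the integrable equation with initial value $u_0$. From now on $\sigma=\max(s,1)$ and $y=x\sigma^{-1/3}$.

**Theorem 2.** *There is an absolute constant $c_0>0$ such that, if $m>0$ and $(1+b)\delta\le c_0$, the solution of Eq. (1) exists for all $t\ge0$ and has the following properties.*

*(i) For all $x$ and all $s\ge0$,*

$$|u|\le Cb\,\sigma^{-1/3}\langle y\rangle^{-1/4},\qquad|u-u^{(1)}|\le C\delta\,b(1+b)\,\sigma^{-1/3}.$$

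*(ii) There is a solution $U$ of Eq. (10) with improper integral $\int U\,dy=M$, determined by $\alpha$ and $M$ alone, such that*

$$\sup_x\big|u-s^{-1/3}U(xs^{-1/3})\big|\le Cb(1+b)\,s^{-1/2+C\delta},\qquad s\ge1.$$

*The term $C\delta$ in the exponent is at most $1/12$.*

*(iii) There are real functions $r(\nu)$ and $\vartheta(\nu)$, with $0\le r\le Cb$, such that for $s\ge1$, $y\le-16$ and $\nu=|x|/s$,*

$$u=(s|x|)^{-1/4}\Big\{r\cos\Big(\tfrac23|y|^{3/2}+\tfrac{\alpha-1}{4}r^2\ln s+\vartheta\Big)+O\big(b(1+b)|y|^{-1/8}\big)\Big\}.$$

**Corollary.** *The conclusions of Theorem 2 hold in each of the following cases.*

*(a) $\alpha$ is any real number and $N$ is small enough, depending on $\alpha$.*

*(b) $u_0\ge0$ has any amplitude, and $|\alpha-1|\,N^2(1+N)^3\le c_0$.*

*Proof of the Corollary.* The function $I$ is bounded and $\|w_0\|_{L^1}\le CN$. So $m\ge1-CN$, which gives (a).

By Sturm comparison, the areas of the successive arches of $\mathrm{Ai}$ decrease to the left. Hence $I>0$. If $u_0\ge0$, then $w_0\le0$, and (14) gives $m=1$. This proves (b). ∎

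The rest of this section proves Theorem 2. We may assume that $N>0$.

### 5.2 Energy estimates

Put $\Psi(y,s)=\psi(x,s)$, $W=\Psi_y=\sigma^{1/3}w$ and

$$B(s)=\sup_y\big(\langle y\rangle^{1/4}|W|+\langle y\rangle^{-1/4}|W_y|\big).$$

This function is continuous in $s$. For $s\le1$, Sobolev's inequality gives $B\le C(\|w\|_{H^2}+\|xw\|)$. In particular $B(0)\le CN$.

Suppose that on an interval $[0,T]\subset[0,s^*)$

$$\psi\ge m/2,\qquad B\le KN. \tag{15}$$

The large absolute constant $K$ is fixed in Sec. 5.4. Until then, no constant $C$ or $O(\cdot)$ depends on $K$ or $T$. Put $\theta=4K^3\delta$. We choose $c_0$ after $K$, so $(1+b)\theta$ is as small as we wish; in particular $\theta\le1/12$. We shall improve (15) to $\psi\ge3m/4$ and $B\le KN/2$.

By (15), $|u|\le2Kb\sigma^{-1/3}\langle y\rangle^{-1/4}$ and $|ww_x|\le K^2N^2/\sigma$. Therefore

$$|\varepsilon||3uu_x-2u^3|\le\frac{3\theta}{\sigma},\qquad|\varepsilon|u^2\le\frac{\theta}{\sigma^{2/3}\langle y\rangle^{1/2}},\qquad|\varepsilon||u|^3\le\frac{2\theta}{\sigma\langle y\rangle^{3/4}}. \tag{16}$$

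Apply (3) to the three functions in (4), whose initial norms are at most $CN$. Since $w_{xx}=-3\psi_s-\varepsilon u^2w$, we get

$$\|w\|_{H^2}+\|\psi_s\|+\|\Lambda\|\le CN\sigma^\theta. \tag{17}$$

For $s\le1$ this also bounds $xw=\Lambda-3s\psi_s$, so

$$B(s)\le CN,\qquad 0\le s\le1. \tag{18}$$

For $s\ge1$, Eq. (4) reads

$$F:=yW-W_{yy}=\Lambda+\varepsilon\Gamma,\qquad\Gamma=W^3/\Psi^2. \tag{19}$$

By (15) and (17),

$$\|\Lambda\|_{L^2(dy)}\le CNs^{\theta-1/6},\qquad|\varepsilon\Gamma|\le\theta N\langle y\rangle^{-3/4}. \tag{20}$$

Hence $\|F\|_{L^2(dy)}\le CN$. Also $|e^M-1|=|\int w_0|\le CN$. Let $a(y,s)$ be the function of Lemma 2 for $Z=\Psi$. That lemma gives

$$|a|\le CN\langle y\rangle^{1/4},\qquad|\Psi-e^M|\le CN\langle y\rangle^{-1/2}\qquad(y\le0), \tag{21}$$

$$\langle y\rangle^{1/2}|W|+|W_y|\le CN\qquad(y\ge0). \tag{22}$$

### 5.3 Comparison with the integrable case

We claim that

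$$|\psi-\varphi|+\sigma^{1/3}|w-\varphi_x|\le C\theta N. \tag{23}$$

Let $s\le1$. By (18), $|u|\le Cb$ and $|u_x|\le Cb(1+b)$. From $G=u^2w$, $G_x=3u^2w_x+2u^3w$ and (17) we obtain $|\varepsilon|\|G\|_{H^2}\le C\delta N$. Duhamel's formula in $H^2$ then gives (23).

For $s\ge1$ we use $\Lambda^0=x\varphi_x+3s\varphi_s$, which solves $3z_s+z_{xxx}=0$ with initial value $xw_0$. Thus $\|\Lambda^0\|_{H^1}\le CN$ for all $s$. Since $|\mathrm{Ai}'(y)|\le C\langle y\rangle^{1/4}$, convolution with the Airy kernel gives

$$|\Lambda^0_x|\le Cs^{-2/3}\langle y\rangle^{1/4}\int\langle x'\rangle^{5/4}|w_0|\,dx'\le CNs^{-2/3}\langle y\rangle^{1/4},\qquad s\ge1.$$

Consequently $|u\Lambda_x^0|\le CKbN/s$ for $s\ge1$, while $\|u\|\le Cb\sigma^\theta$ by (17). Together with (16), these bounds give, on all of $[0,T]$,

$$\|\mathcal L(\Lambda-\Lambda^0)\|=|\varepsilon|\,\|3u^2\Lambda_x^0+2u^3\Lambda^0\|\le C\theta N\sigma^{\theta-1}.$$

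The difference $\Lambda-\Lambda^0$ vanishes at $s=0$. By (3),

$$\|\Lambda-\Lambda^0\|\le C\theta N\sigma^\theta(1+\ln\sigma)\le C\theta N\sigma^{1/6}.$$

Now apply Lemma 2 to $Z(y)=(\psi-\varphi)(s^{1/3}y,s)$ with $s\ge1$. It vanishes at $\pm\infty$, and $yZ'-Z'''=\Lambda-\Lambda^0+\varepsilon\Gamma$ has $L^2(dy)$ norm at most $C\theta N$. This proves (23).

Since $C\theta N=C\theta b\,m\le m/4$, we conclude that $\psi\ge3m/4$.

### 5.4 The oscillating tail

It remains to remove the factor $\langle y\rangle^{1/4}$ from the bound on $a$ in (21). Fix $\nu>0$. On the ray $x=-\nu s$ we have $y=-Y$, where $Y=Y(s)=\nu s^{2/3}$. Put

$$a_\nu(s)=a(-Y,s),\qquad\kappa=\frac{\varepsilon e^{-2M}}{4\pi}.$$

By (15), $|a_\nu|\le CKN$. Since $e^M\ge m$, we also have $|\kappa|K^2N^2\le\theta$.

**Lemma 4.** *If $1\le s_0\le s\le\min(2s_0,T)$ and $Y(s_0)\ge16$, then*

$$a_\nu(s)=a_\nu(s_0)\,(s/s_0)^{i\kappa|a_\nu(s_0)|^2}+O\big(KN\,Y(s_0)^{-1/8}\big). \tag{24}$$

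*Proof.* The function $A=s^{-1/3}\mathcal A(y)$ satisfies $3A_s+A_{xxx}=0$ and $sA_{xx}=xA$. Also $sw_{xx}=xw-F$. Using

$$A_{xxx}w+Aw_{xxx}=\partial_x\big[\tfrac32(A_{xx}w+Aw_{xx})-\tfrac12(Aw)_{xx}\big],$$

we obtain from Eq. (2) the identity

$$3(Aw)_s+\partial_x\Big[\frac{3x}{s}Aw-\frac{3}{2s}AF-\frac12(Aw)_{xx}\Big]=-\varepsilon AG_x. \tag{25}$$

Fix $\chi_0\in C_c^\infty(-1,1)$ with $\int\chi_0=1$. Put

$$\beta=Y(s_0)^{-3/4},\qquad\ell=\beta Y,\qquad\chi=\chi_0\Big(\frac{y+Y}{\ell}\Big).$$

Then $Y^{1/4}\le\ell\le2Y^{1/4}$. The cutoff depends only on $x/s$, so $s\chi_s+x\chi_x=0$. Define

$$\gamma(s)=\frac{2\pi i}{\beta\nu^{1/2}}\int\chi Aw\,dx=\frac{2\pi iY^{1/2}}{\ell}\int\chi\mathcal AW\,dy.$$

Integrating (25) against $\chi$ gives

$$3s\gamma'=\frac{2\pi iY^{1/2}}{\ell}\int\Big[-\tfrac32\chi_y\mathcal AF-\tfrac12\chi_{yyy}\mathcal AW+\varepsilon\chi_y\mathcal A\Gamma+\varepsilon\chi\mathcal A'\Gamma\Big]dy. \tag{26}$$

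On the support of $\chi$ we have $|y|=Y(1+O(Y^{-3/4}))$. By (12) and the Cauchy–Schwarz inequality, $|a-a_\nu|\le CN\ell^{1/2}Y^{-1/4}\le CNY^{-1/8}$ there. Hence

$$W=\pi^{-1/2}Y^{-1/4}\big\{\operatorname{Im}(a_\nu e^{i\omega})+O(KNY^{-1/8})\big\}. \tag{27}$$

One integration by parts gives

$$\ell^{-1}\int\chi e^{in\omega}dy=O(\ell^{-1}Y^{-1/2})=O(Y^{-3/4}),\qquad n=\pm2,\pm4. \tag{28}$$

From (11), (27) and (28) it follows that

$$\gamma=a_\nu+O(KNY^{-1/8}). \tag{29}$$

We now estimate the four terms of (26). The prefactor is $O(Y^{1/4})$. The first term is at most

$$CY^{1/4}\cdot\ell^{-1/2}Y^{-1/4}\|F\|_{L^2(dy)}\le CNY^{-1/8}.$$

The second is $O(KNY^{-3/4})$ by (15), and the third is $O(\theta NY^{-3/4})$ by (20).

For the fourth term, (21) gives $|\Psi^{-2}-e^{-2M}|\le CNm^{-3}Y^{-1/2}$. Together with (27), this gives

$$\varepsilon\Gamma=\pi^{-3/2}Y^{-3/4}\big\{\varepsilon e^{-2M}\big(\operatorname{Im}(a_\nu e^{i\omega})\big)^3+O(\theta NY^{-1/8})\big\}.$$

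Use $(\operatorname{Im}z)^3=\frac34|z|^2\operatorname{Im}z-\frac14\operatorname{Im}z^3$ and formula (11) for $\mathcal A'$. By (28), only the harmonic $e^{i\omega}$ contributes at leading order. The fourth term therefore equals $3i\kappa|a_\nu|^2a_\nu+O(KNY^{-1/8})$.

In view of (29), we have proved that

$$s\gamma'=i\kappa|\gamma|^2\gamma+O(KNY^{-1/8}).$$

Since $\kappa$ is real, $|\gamma|$ changes by $O(KNY^{-1/8})$ on $[s_0,s]$. Since $|\kappa|K^2N^2\le\theta$, so does $\gamma\,s^{-i\kappa|\gamma(s_0)|^2}$. A second use of (29) gives (24). ∎

We can now improve the bound on $B$. Let $Y_*\ge16$ and $s\ge1$. For $-Y_*\le y\le0$, (21) gives $|a|\le CNY_*^{1/4}$.

If $y<-Y_*$, follow the ray through $(x,s)$ backward until either $Y=Y_*$ or $s=1$. At that point $|a_\nu|\le CNY_*^{1/4}$, by (21) or (18) respectively. Apply (24) on successive dyadic time intervals. The errors form a geometric series with sum $O(KNY_*^{-1/8})$.

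Combining this with (12), (18) and (22), we get

$$B\le C_1\big(Y_*^{1/4}+KY_*^{-1/8}\big)N$$

with an absolute constant $C_1\ge1$. Choose $Y_*$ so that $C_1Y_*^{-1/8}\le1/4$, and then put $K=4C_1Y_*^{1/4}$. This gives $B\le KN/2$.

Both inequalities in (15) hold strictly at $s=0$, and both have been improved. By continuity they hold on $[0,s^*)$. Then (17) and Lemma 1 give $s^*=\infty$. Statement (i) follows from (15), (23) and

$$u-u^{(1)}=-\frac{w-\varphi_x}{\varphi}+\frac{w(\psi-\varphi)}{\psi\varphi}.$$

### 5.5 The asymptotic profile

From now on $K$ is absorbed into $C$. For $s'\ge s\ge1$, apply Lemma 3 to $\Psi(\cdot,s)$ and $\Psi(\cdot,s')$. Its hypotheses hold by (15) and (16). Its residuals are the functions $\Lambda$ in (19), which obey (20). Hence $\Psi$ converges to a function $P$, and

$$\|\Psi-P\|_\infty+\|W-P'\|_\infty\le CNs^{\theta-1/6}. \tag{30}$$

Passing to the limit in (19) in the sense of distributions shows that $P$ solves Eq. (10). In particular it is smooth. It inherits the limits $1$ and $e^M$, together with the bounds (15) and (16).

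Put $U=-P'/P$. Then $\int U\,dy=M$, and (30) gives the estimate in (ii). Profiles obtained from two initial functions with the same $\alpha$ and $M$ coincide, by Lemma 3 with $\Lambda_1=\Lambda_2=0$. This proves (ii).

To prove (iii), sum (24) over the dyadic intervals following $s$. This shows that $|a_\nu(s)|=\rho+O(NY^{-1/8})$ for some $\rho=\rho(\nu)\le CN$. Using (24) again, we see that $a_\nu(s)s^{-i\kappa\rho^2}$ changes by $O(NY^{-1/8})$ on $[s,2s]$. Therefore

$$a_\nu(s)=a_\infty s^{i\kappa\rho^2}+O(NY^{-1/8}),\qquad|a_\infty|=\rho.$$

Insert this into $u=-s^{-1/3}W/\Psi$, using (11), (12) and (21). We have $s^{-1/3}Y^{-1/4}=(s|x|)^{-1/4}$. With $r=\pi^{-1/2}e^{-M}\rho$ we also have $\kappa\rho^2=(\alpha-1)r^2/4$. This gives (iii) and completes the proof of Theorem 2. ∎

## 6. Final remarks and conclusions

We have proved that, under the condition of Theorem 2, solutions of Eq. (1) are global, stay close to the solution of the integrable equation, and converge to a self-similar wave selected by the mass. We have also classified the nonclassical symmetries $\partial_x+\eta\partial_u$ with $\eta$ rational in $u$.

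The limiting wave has the shape seen in the computations of [1]. Indeed, $V=P'$ is a bounded solution of $V''=(y-\varepsilon U^2)V$, and it is nontrivial when $M\ne0$. By Sturm comparison, it decays faster than any exponential on the right and changes sign infinitely often on the left. At $\alpha=1$ the profile is

$$U=\frac{(e^M-1)\,\mathrm{Ai}}{1+(e^M-1)I}.$$

The hypothesis on $m$ cannot be omitted. At $\alpha=1$ we have $\psi=\varphi$ as long as the solution exists, so $m<0$ forces breakdown in finite time. By (14), $\varphi(s^{1/3}y,s)\to1+(e^M-1)I(y)$, and $\max I>1$. Hence at $\alpha=1$ every pulse with $e^M<1-1/\max I$ breaks down. The universal behavior suggested in [1] therefore cannot hold for all pulses.

Two limitations remain. The constant $c_0$ has not been computed, and the admissible interval of $\alpha$ shrinks as the pulse grows, so we make no claim about the particular large pulses simulated in [1] at $\alpha=1.12$. Our proof also relies on dispersion on the line, and it does not settle the stability of the periodic waves considered in [1].
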